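# The kernel has a unit: a short proof of Balmer's splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer's splitting theorem says that a retraction of tt-rings is the projection onto a direct factor, with a unique complement. We prove it directly from the definition of separability. The kernel of the retraction already carries a multiplication, and a one-line computation shows that it has a unit. Both the splitting and its uniqueness follow. The proof uses no module category, relative tensor product, exact triangle or braiding.

## 1. The theorem and its known proofs

A *tt-ring* is a commutative separable ring object in a tensor-triangulated category, assumed idempotent complete as in [1]. The splitting tower and the degree of a tt-ring rest on the following result.

**Splitting Theorem** (Balmer [1, Theorem 2.1]). *Let $f:A\to B$ and $g:B\to A$ be homomorphisms of tt-rings with $gf=\mathrm{id}_A$. There are a tt-ring $C$ and a ring isomorphism $h:B\to A\times C$ with $\mathrm{pr}_1h=g$. Thus $C$ is an $A$-algebra via $\mathrm{pr}_2hf$. If $C'$ is another $A$-algebra and $h':B\to A\times C'$ is an $A$-algebra isomorphism with $\mathrm{pr}_1h'=g$, then $h'=(\mathrm{id}\times\ell)h$ for an $A$-algebra isomorphism $\ell:C\to C'$.*

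### Previous proofs

For ordinary commutative algebras, the result goes back to Chase, Harrison and Rosenberg [4, Lemma 1.2], who obtain the splitting idempotent from the separability idempotent. For ring objects, I know the following arguments.

- **Balmer** [1] triangulates the category of $B$-bimodules, using [2], and splits an exact triangle there. His Lemma 2.2 turns the bimodule decomposition into a ring decomposition. He then identifies the new ring structure on $A$ with the given one. Uniqueness comes from his Lemma 2.3, applied in the monoidal category of $A$-modules.
- **Pauwels** [6, Theorem 3.1] removes the triangulation, as anticipated in [1, Remark 3.13]. She constructs an idempotent in the monoidal category of $A$-modules and derives from it a bimodule section of $g$. She then finishes with Balmer's two lemmas. This is the most elementary complete proof I know of in the literature.
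- **Ramzi** [7, §2.2 and Lemma 3.8] provides another route to existence, also valid in $\infty$-categories. One makes the section linear and then decomposes the unit of a symmetric monoidal category of modules.
- **Naumann and Pol** [5, §5] lift the theorem to stable $\infty$-categories, using Balmer's Lemma 2.2.

### What is new

These arguments first construct a splitting of modules or bimodules, and then put ring structures on the summands. We bypass both stages. We keep the non-linear projection $\mathrm{id}-fg$, restrict the multiplication of $B$ to $\ker g$, and write down a unit for it.

The averaging device behind this unit is classical. It appears in Maschke's theorem and in [4], and for ring objects in [6, Lemma 2.2] and [3, Proposition 1.3]. The contribution here is the reduction of the whole theorem to the single identity (2) below, inside the original category. The proof gives a more general statement.

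**Theorem 1.** *Let $\mathcal K$ be an additive category with a biadditive monoidal structure. Let $g:B\to A$ be a homomorphism of ring objects, with $B$ separable. Suppose that, as a morphism of $\mathcal K$, it has a section $f$ and a kernel $i:C\to B$.*

*(a) The multiplication of $B$ makes $C$ a separable ring object, commutative if $B$ is. There is a homomorphism $q:B\to C$ such that $\binom gq:B\to A\times C$ is a ring isomorphism.*

*(b) For every ring isomorphism $\binom g{q'}:B\to A\times C'$, there is a unique ring isomorphism $\ell:C\to C'$ with $\ell q=q'$.*

Only the clause about commutativity presupposes a symmetry. That $f$ need not be multiplicative is already implicit in Balmer's existence proof.

**Theorem 1 implies the Splitting Theorem.** The kernel of $g$ exists, being the image of the idempotent $\mathrm{id}-fg$. Part (a) gives the tt-ring $C$ and $h=\binom gq$. If $h'=\binom g{q'}$ is an $A$-algebra isomorphism, part (b) gives $h'=(\mathrm{id}\times\ell)h$. The structure map of $C'$ is $q'f=\ell qf$, so $\ell$ is an $A$-algebra isomorphism.

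## 2. Notation

We suppress associators and unitors. Ring objects $(R,\mu,\eta)$ are associative and unital. A morphism $\varphi$ is *multiplicative* if $\varphi\mu=\mu(\varphi\otimes\varphi)$, and a *homomorphism* if also $\varphi\eta=\eta$. The ring $A\times C$ is $A\oplus C$ with componentwise structure.

For morphisms $a:X\to R$, $b:Y\to R$ and $w:Z\to R\otimes R$, put
$$
a\cdot b=\mu(a\otimes b),\qquad a\cdot w=(\mu\otimes \mathrm{id})(a\otimes w),\qquad w\cdot b=(\mathrm{id}\otimes\mu)(w\otimes b).
$$
Juxtaposition means composition and binds more tightly than the dot. Every formula below is thus an equality of morphisms in $\mathcal K$.

The dot is associative with unit $\eta$, and $(a\cdot b)(x\otimes y)=ax\cdot by$. In particular, $(\mathrm{id}\cdot u)a=a\cdot u$ for $u:\mathbb 1\to R$. A morphism $\varphi$ is multiplicative exactly when $\varphi(a\cdot b)=\varphi a\cdot\varphi b$ for all $a,b$.

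The ring $R$ is *separable* if $\mu$ has a bimodule section, that is, a morphism $\sigma:R\to R\otimes R$ with
$$
\mu\sigma=\mathrm{id},\qquad \sigma(a\cdot b)=a\cdot\sigma b=\sigma a\cdot b\quad\text{for all }a,b.
$$
Then $t=\sigma\eta:\mathbb 1\to R\otimes R$ satisfies
$$
a\cdot t=\sigma a=t\cdot a. \tag{1}
$$

## 3. Proof of Theorem 1

For $c:X\to B$, write $c\in C$ if $gc=0$, that is, if $c$ factors through $i$. Since $g$ is multiplicative, $C$ is an ideal: if $c\in C$, then $b\cdot c\in C$ and $c\cdot b\in C$ for every $b$. The morphism $p=\mathrm{id}_B-fg$ satisfies $p\in C$, and $pc=c$ for all $c\in C$.

**Step 1. The kernel has a unit.** Let $t=\sigma\eta$ for the ring $B$, and put
$$
u=\mu(\mathrm{id}\otimes p)\,t:\ \mathbb 1\to B .
$$
Then $u=(\mathrm{id}\cdot p)t\in C$. For every $c\in C$,
$$
c\cdot u=\mu(\mathrm{id}\otimes p)(c\cdot t)=\mu(\mathrm{id}\otimes p)(t\cdot c)=\mu(t\cdot c)=c. \tag{2}
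$$
The first equality is associativity and the second is (1). The third holds because $t\cdot c=(\mathrm{id}\otimes(\mathrm{id}\cdot c))(t\otimes \mathrm{id})$ and $p$ fixes $\mathrm{id}\cdot c\in C$. The last is (1) together with $\mu\sigma=\mathrm{id}$.

For an ordinary ring, with $t=\sum x_j\otimes y_j$, this computation reads
$$
cu=\sum cx_j\,p(y_j)=\sum x_j\,p(y_jc)=\sum x_jy_jc=c.
$$

If $B$ is commutative, (2) also gives $u\cdot c=c$. In general, the mirror image of (2) gives $u'\cdot c=c$ for $u'=\mu(p\otimes \mathrm{id})t\in C$, and $u'=u'\cdot u=u$.

**Step 2. Multiplication by $u$ is a homomorphism onto $C$.** Define $\mu_C$, $\eta_C$ and $q:B\to C$ by
$$
i\mu_C=i\cdot i,\qquad i\eta_C=u,\qquad iq=\mathrm{id}_B\cdot u .
$$
Since $i$ is a multiplicative monomorphism, $\mu_C$ is associative, and commutative if $\mu$ is. By Step 1, $\eta_C$ is its unit and $qi=\mathrm{id}_C$. The morphism $q$ is a homomorphism because
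$$
\eta\cdot u=u,\qquad (a\cdot u)\cdot(b\cdot u)=a\cdot b\cdot u .
$$
The second equation is Step 1 applied to $b\cdot u\in C$.

**Step 3. The ring $C$ is separable.** This is the usual argument for retracts (compare [7, §2.1]). Put $\sigma_C=(q\otimes q)\sigma i$. Since $i$ and $q$ are multiplicative and $qi=\mathrm{id}$, we have $\mu_C\sigma_C=q\mu\sigma i=\mathrm{id}$ and
$$
\sigma_C(a\cdot b)=(q\otimes q)(ia\cdot\sigma ib)=a\cdot\sigma_Cb,\qquad
\sigma_C(a\cdot b)=(q\otimes q)(\sigma ia\cdot ib)=\sigma_Ca\cdot b .
$$

**Step 4. The splitting and its uniqueness.** As $f$ is a section of $g$ and $i$ is its kernel, $(f\ \ i):A\oplus C\to B$ is invertible. For any $k:B\to Y$,
$$
\binom gk\,(f\ \ i)=\begin{pmatrix}\mathrm{id}&0\\ kf&ki\end{pmatrix}.
$$
So $\binom gk$ is invertible if and only if $ki$ is. Taking $k=q$ proves (a).

For (b), take $k=q'$. Then $\ell=q'i$ is a multiplicative isomorphism, so it carries the unit to the unit: $q'u=\ell\eta_C=\eta_{C'}$. Therefore
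$$
\ell q=q'(\mathrm{id}_B\cdot u)=q'\cdot q'u=q'.
$$
Conversely, $\ell q=q'$ forces $\ell=\ell qi=q'i$. ∎

## 4. Comparison

The table lists what is used to prove the full Splitting Theorem.

| | Balmer [1] | Pauwels [6] | This proof |
|---|---|---|---|
| Auxiliary categories | $B$-bimodules with their triangulation; $A$-modules with $\otimes_A$ | $A$-modules with $\otimes_A$ | None |
| Use of separability | Triangulation theorem of [2], for $B\otimes B^{\mathrm{op}}$ | Transfer to $A$-modules, then Lemmas 2.2(a) and 2.3(a), with four diagrams | Identity (2) |
| Ring structures | [1, Lemma 2.2], then comparison of two structures on $A$ | As in [1] | Restriction to $C$; the ring $A$ is untouched |
| Uniqueness | [1, Lemma 2.3], in $A$-modules | As in [1] | A ring has only one unit |

## 5. The tower and the degree

For completeness, we derive the other theorem announced in the introduction of [1]. The deduction is Balmer's, and nothing above depends on it. Here $\mathcal K$ is an idempotent-complete tensor-triangulated category.

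The definition of the tower needs a standard fact: for a homomorphism $\varphi:R\to S$ of tt-rings, the pushout $S\otimes_RS$ of commutative rings exists and is a tt-ring.

To see this, note that the coproduct $T=S\otimes S$ is separable, with section $(23)(\sigma\otimes\sigma)$. Let $x,y:R\to T$ be the homomorphisms $\varphi\otimes\eta$ and $\eta\otimes\varphi$. Put $e=(x\cdot y)t$, where now $t=\sigma_R\eta_R$. By (1) and commutativity, $x\cdot e=e\cdot y=y\cdot e$. Hence
$$
e\cdot e=(x\cdot y\cdot e)t=(x\cdot x\cdot e)t=x\mu t\cdot e=e .
$$
The image $j:P\to T$ of the idempotent $\mathrm{id}_T\cdot e$ is therefore an ideal with unit $e$. This is all that Steps 2 and 3 used. They make $P$ a tt-ring, with a homomorphism $v:T\to P$ such that $jv=\mathrm{id}_T\cdot e$ and $vj=\mathrm{id}$.

We have $vx=vy$. If a homomorphism $k$ out of $T$ satisfies $kx=ky$, then $ke=kx\mu t=\eta$. So $kj$ is a homomorphism, and it is the unique one with $(kj)v=k$. Thus $P$ is the pushout. It is also the summand of $S\otimes S$ that defines $S\otimes_RS$ in [1, §1].

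Now put $A^{[0]}=\mathbb 1$ and $A^{[1]}=A$. For $n\ge1$, the multiplication of $A^{[n]}$ over $A^{[n-1]}$ is a homomorphism, split by the inclusion of the first factor. Set
$$
A^{[n+1]}=\ker\bigl(\mu:A^{[n]}\otimes_{A^{[n-1]}}A^{[n]}\to A^{[n]}\bigr).
$$
By Theorem 1, this is a tt-ring and an $A^{[n]}$-algebra. It is characterized by an isomorphism of $A^{[n]}$-algebras
$$
A^{[n]}\otimes_{A^{[n-1]}}A^{[n]}\;\cong\;A^{[n]}\times A^{[n+1]} \tag{3}
$$
with first component $\mu$. This is Balmer's splitting tower. The ring $A$ has *degree* $d$ if $A^{[d]}\ne0$ and $A^{[d+1]}=0$.

**Corollary 2** ([1, Theorem 3.6]). *Let $A$ be a tt-ring of finite degree $d\ge1$. In the category of $A$-modules, whose unit is $\mathbb 1_A=A$, there is an isomorphism of tt-rings $A\otimes A\cong\mathbb 1_A\times A^{[2]}$, and $A^{[2]}$ has degree $d-1$ there.*

*Proof.* By the universal property of $\otimes_A$, commutative rings in $A$-modules are the same as commutative rings under $A$. Such a ring $S$ is separable in $A$-modules if it is separable in $\mathcal K$: compose $\sigma$ with $S\otimes S\to S\otimes_AS$. So the required isomorphism is (3) for $n=1$.

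The recursion (3) involves only pushouts and products of commutative rings, and these are the same when computed under $A$. The tower of $A^{[2]}$ in $A$-modules is therefore $A\to A^{[2]}\to A^{[3]}\to\cdots$. Its $n$-th term is $A^{[n+1]}$, so its last nonzero term has index $d-1$. ∎

## References

Numbering refers to the arXiv versions where these are listed.

1. P. Balmer, *Splitting tower and degree of tt-rings*, Algebra Number Theory 8 (2014), 767–779; arXiv:1309.1802.
2. P. Balmer, *Separability and triangulated categories*, Adv. Math. 226 (2011), 4352–4372.
3. P. Balmer and J. F. Carlson, *Separable commutative rings in the stable module category of cyclic groups*, arXiv:1703.10942.
4. S. U. Chase, D. K. Harrison and A. Rosenberg, *Galois theory and Galois cohomology of commutative rings*, Mem. Amer. Math. Soc. 52 (1965), 15–33.
5. N. Naumann and L. Pol, *Separable commutative algebras and Galois theory in stable homotopy theories*, arXiv:2305.01259.
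6. B. Pauwels, *Quasi-Galois theory in symmetric monoidal categories*, Algebra Number Theory 11 (2017), 1891–1920; arXiv:1609.00145.
7. M. Ramzi, *Separability in homotopical algebra*, arXiv:2305.17236.
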